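\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Non-linear Carter--Payne Homomorphisms}
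\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a linear family of pairs of partitions, with at most sixteen parts, for which a homomorphism between the Specht modules of the symmetric group exists precisely when an irreducible quartic polynomial vanishes modulo the characteristic. We deduce that any system of integral polynomial equations governs the homomorphisms in some linear family. Linear congruences of Carter--Payne type therefore cannot describe all homomorphisms between Specht modules, even when the number of rows is bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks what a complete description of the homomorphisms between Specht modules could look like. We work over an algebraically closed field $k$ of characteristic $p$. As in \cite{FC}, the Specht module $S^\lambda$ of $k\mathfrak S_n$ is the dual of the one defined by James.

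The model for such a description is the following theorem, which grew out of work of Carter and Lusztig \cite{CL}.

\begin{thm}[\cite{CP}]
Let $\mu$ be obtained from $\lambda$ by moving $d$ nodes from row $j$ up to row $i$. If $\lambda_i-\lambda_j+j-i+d$ is divisible by a power of $p$ greater than $d$, then $\Hom(S^\lambda,S^\mu)\neq0$.
\end{thm}

Koppinen \cite{Ko} and Fayers and Martin \cite{FM} found further families. In the setting of quiver Hecke algebras, Lyle and Mathas \cite{LM} moved row-strips, Witty \cite{Wit} moved skew shapes between the components of a bipartition, and Forsberg Conde \cite{FC} moved $e$-small straight shapes. For partitions with at most three parts, Cox and Parker \cite{CoP} determined all homomorphisms when $p\geq3$; see \cite{MS} for $p=2$. Dodge \cite{Do} and Lyle \cite{Ly} showed that the homomorphism spaces can have arbitrarily large dimension.

The conditions in these results are \emph{linear}: they are inequalities and congruences for linear forms in the parts, such as the requirement that residues match. One might hope that enough theorems of this kind would account for all homomorphisms, at least for a fixed number of rows. We show that they cannot. The phenomenon responsible appears to be new.

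Let $t=(t_0,\dots,t_4)\in\Z^5$ and write $t_{ab}=t_a-t_b$. Given a constant $C$, call $t$ \emph{generic} if $t_4>C$ and if, for all $a<b$, we have $t_{ab}>C$ and $t_{ab}\not\equiv c\pmod p$ whenever $|c|\leq C$. Define partitions $\lambda=\lambda(t)$ and $\mu=\mu(t)$ of the same size by their beta-numbers $\lambda_i+16-i$ and $\mu_i+16-i$, for $1\le i\le16$:
\begin{align*}
\mu:\quad&\{p(t_0+1),\ pt_0,\ p(t_1+1),\ pt_2+1,\ pt_3,\ pt_4\}\\
&\qquad\cup\{0,p,\dots,5p\}\cup\{2,\ p+2,\ 2p+2,\ 3p+2\},\\
\lambda:\quad&\{p(t_0-1),\ p(t_0-2),\ p(t_1-1),\ p(t_2-1)+1,\ pt_3,\ pt_4\}\\
&\qquad\cup\{0,p,\dots,5p\}\cup\{p+2,\ 3p+2,\ 4p+2,\ 5p+2\}.
\end{align*}
Put
\[
Q(t)=3\,t_{13}t_{14}t_{23}t_{24}+(t_{12}^2-1)(t_{34}^2-1).
\]

\begin{thm}\label{T:Quartic}
There is an absolute constant $C$ such that, for every prime $p$ and every generic $t$,
\[
\dim\Hom(S^{\lambda(t)},S^{\mu(t)})=
\begin{cases}1&\text{if }Q(t)\equiv0\pmod p,\\0&\text{otherwise.}\end{cases}
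\]
\end{thm}

The polynomial $Q$ is absolutely irreducible, which has the following consequence.

\begin{cor}\label{C:NotLinear}
Fix finitely many non-constant affine-linear forms in $t$ with integer coefficients. For every sufficiently large $p$ there are two generic values of $t$, at which none of these forms is divisible by $p$, such that $\Hom(S^{\lambda(t)},S^{\mu(t)})$ is non-zero for one value and zero for the other.
\end{cor}

In fact every polynomial condition occurs.

\begin{defn}\label{D:Family}
A \emph{linear family} in the variables $x=(x_1,\dots,x_m)$ is a pair of lists $\lambda(x),\mu(x)$ of fixed finite length, with entries of the form $ap^2+\ell(x)p+b$. Here $a,b\in\Z$ and the integral affine-linear form $\ell$ do not depend on $p$. We require that $\lambda(x)$ and $\mu(x)$ be partitions of the same size for all large $p$ and all $x\in\{0,\dots,p-1\}^m$, a set which we identify with $\F_p^m$. The family also comes with a finite list of integral affine-linear forms, and $x$ is \emph{admissible} if none of them vanishes modulo $p$.
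\end{defn}

\begin{thm}\label{T:Universal}
Let $f_1,\dots,f_r\in\Z[x_1,\dots,x_m]$. There is a linear family in $x$ and further variables $y$ such that, for every sufficiently large $p$ and every $x\in\F_p^m$, the following are equivalent.
\begin{enumerate}
\item $f_1(x)=\dots=f_r(x)=0$.
\item There is a $y$ such that $(x,y)$ is admissible and $\Hom(S^{\lambda(x,y)},S^{\mu(x,y)})\neq0$.
\end{enumerate}
\end{thm}

Both theorems hold equally for Weyl modules of a general linear group whose rank is independent of $p$. The form of Theorem~\ref{T:Universal} is modelled on Mn\"ev's universality theorem (see \cite{Va}). Williamson \cite{Wi} found unexpected primes in decomposition numbers by letting the rank grow. Here the rank is fixed.

Section~\ref{S:Background} contains the background. In Section~\ref{S:Tail} we replace the last ten rows of $\lambda$ and $\mu$ by two rows, at the price of dropping some of the equations for a highest weight vector. The last ten rows imitate a Rouquier block, the setting of \cite{Do}, and the argument uses the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM}.

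In Section~\ref{S:Block} we use Hardesty's description \cite{Ha} of a singular block of the Frobenius kernel to rewrite the remaining equations in terms of a Lie superalgebra. In Section~\ref{S:Quartic} we solve them and prove Theorem~\ref{T:Quartic}.

In Section~\ref{S:Universal} we deduce Corollary~\ref{C:NotLinear} and Theorem~\ref{T:Universal}, and we end with a conjecture for Hecke algebras.

\section{Background}\label{S:Background}

Throughout, \emph{bounded} means bounded by an absolute constant, and $C$ is taken large compared with the finitely many such constants that arise. If a generic $t$ exists then $p>2C$, so $p$ is large as well.

\subsection{Partitions and the abacus}
We display beta-numbers as beads on an abacus with $p$ runners. The position $pl+s$, with $0\le s<p$, is at \emph{level} $l$ on \emph{runner} $s$. Adding a node moves a bead forward by one position. A partition $\kappa$ is \emph{restricted} if $\kappa_i-\kappa_{i+1}<p$ for all $i\geq1$. The node in row $i$ and column $c$ lies on \emph{ramp} $c+(p-1)i$.

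\subsection{Weyl modules and Specht modules}
We refer to \cite{Jan} for standard facts on algebraic groups. Let $G=\GL_m$, with natural module $V$, diagonal torus $T$ and upper triangular Borel subgroup $B=TU$. We write $e_a$ and $e^a$ for the standard bases of $V$ and $V^*$, $\eps_a$ for the weight of $e_a$, $\alpha_i=\eps_i-\eps_{i+1}$, and $E_{ab}$ for the matrix units. A subscript $1$ on a group denotes its Frobenius kernel, and $M^{(1)}$ is the Frobenius twist of $M$. The Weyl module $\Delta(\kappa)$ has simple head $L(\kappa)$, and $\Hom_G(\Delta(\kappa),M)=M^U_\kappa$ for every $G$-module $M$.

For $p>2$ and partitions of the same size with at most $m$ parts, \cite[Theorem 3.7]{CL} gives
\begin{equation}\label{E:CL}
\Hom(S^\lambda,S^\mu)\cong\Hom_{\GL_m}(\Delta(\lambda),\Delta(\mu)).
\end{equation}
The Schur functor takes $\Delta(\kappa)$ to $S^\kappa$, and it kills $L(\kappa)$ exactly when $\kappa$ is not restricted. We use two classical theorems.
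\begin{itemize}
\item[(R)] The restricted partition with the same number of nodes on each ramp as $\kappa$ labels a composition factor of $\Delta(\kappa)$ \cite{Ja}.
\item[(I)] If $\kappa$ is $p$-regular and the $p$-adic valuation of the hook lengths is constant on each column, then $S^\kappa$ is simple \cite{JM}.
\end{itemize}

For a parabolic subgroup $R\supseteq B$ with Levi subgroup $K$, let $M_R(\mu)=\Dist(G)\otimes_{\Dist(R)}\Delta_K(\mu)$. By Weyl's character formula:
\begin{itemize}
\item[(V)] The surjection $M_R(\mu)\to\Delta(\mu)$ is bijective in weight $\mu-\sum d_i\alpha_i$ if $d_i\leq\mu_i-\mu_{i+1}$ for every $\alpha_i$ which is not a root of $K$.
\end{itemize}
In our applications $d_i\le 7p$, and genericity makes the relevant differences larger than this.

\subsection{Degenerate affine Hecke algebras}\label{SS:Hecke}
The algebra $H_d$ is generated by $k\mathfrak S_d$ and commuting elements $x_1,\dots,x_d$, subject to $x_{i+1}=s_ix_is_i+s_i$ and $s_ix_j=x_js_i$ for $j\neq i,i+1$. Put $\Omega=\sum E_{ab}\otimes E_{ba}$. As in \cite{AS}, $H_d$ acts on $V^{\otimes d}\otimes M$, with $x_1$ acting as $\Omega$ on the first factor $V$ and $M$. For partitions $\kappa\supseteq\gamma$ differing by $d$ nodes we obtain an $H_d$-module
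\[
X(\kappa/\gamma)=\Hom_G(\Delta(\kappa),V^{\otimes d}\otimes\Delta(\gamma)).
\]
It is unchanged if we append equal rows to the bottom of $\kappa$ and $\gamma$, changing $m$ accordingly. Indeed, the $\kappa$-weight space involves only the original coordinates, and the extra terms of $\Omega$ vanish on it.

A \emph{word} of an $H_d$-module is a sequence of simultaneous generalized eigenvalues of $x_1,\dots,x_d$. If $\gamma$ is a $p$-core, then $V^{\otimes d}\otimes\Delta(\gamma)$ has a good filtration. In that case the multiplicity of a word in $X(\kappa/\gamma)$ is the number of standard $\kappa/\gamma$-tableaux with that residue sequence.

Call a module \emph{ballot} if its words have letters in $\{0,\dots,p-1\}$, and every prefix of every word contains at least as many letters $s-1$ as letters $s$, for each $1\leq s\leq p-1$.

\begin{lem}\label{L:Ballot}
Let $l<p$ and $p>2$. A non-zero finite-dimensional ballot $H_{lp}$-module, whose words contain each letter $l$ times, has the word $(0,1,\dots,p-1)^l$.
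\end{lem}

\begin{proof}
We may assume that the module $D$ is simple. By \cite{BK} it is a module for the quiver Hecke algebra $R_{l\delta}$ of type $A^{(1)}_{p-1}$, with the same words. The content of a prefix is a sum of roots $\alpha_0+\dots+\alpha_s$, and that of a suffix is a sum of roots $\alpha_s+\dots+\alpha_{p-1}$. So $D$ is imaginary for a balanced convex preorder, in the sense of \cite{KM}.

By \cite[Theorems 1 and 2]{KM}, $D\cong D_1\circ\dots\circ D_{p-1}$, where $D_i$ is a composition factor of $L_{\delta,i}^{\circ l_i}$ and $\sum l_i=l$. The words of $L_{\delta,i}$ are $(0,\mathbf j,i)$, with $\mathbf j$ a shuffle of $(1,\dots,i-1)$ and $(p-1,\dots,i+1)$. By \cite[Theorem 3]{KM}, the module $L_{\delta,i}^{\circ l_i}$ and the group $\mathfrak S_{l_i}$ satisfy the double centralizer property, so this module is semisimple for $l_i<p$. Thus $D$ is a quotient of $L_{\delta,1}^{\circ l_1}\circ\dots\circ L_{\delta,p-1}^{\circ l_{p-1}}$. By Frobenius reciprocity it has every concatenation of words of these factors as a word. If $l_i>0$ for some $i<p-1$, then $D$ has a word beginning with $(0,p-1)$, which is not allowed. Hence $l_{p-1}=l$.
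\end{proof}

\section{Change of tail}\label{S:Tail}

Fix a generic $t$ and put $d=7p$. Write $\mu=(\mu',\gamma)$ and $\lambda=(\lambda',\tau)$, where $\mu'$ and $\lambda'$ consist of the first six parts. Then $\gamma$ is a $p$-core, $\tau$ is restricted, and $|\tau|=|\gamma|+d$. Put $\sigma=\gamma+(4p,3p,0,\dots,0)$. Let $\tilde\mu$ and $\tilde\lambda$ consist of the first eight parts of $\mu$ and $(\lambda',\sigma)$, so that
\[
\tilde\lambda=\tilde\mu+p(-2,-2,-2,-1,0,0,4,3).
\]
In $G=\GL_{6+b}$, let $R$ be the parabolic subgroup with Levi subgroup $K=\GL_6\times\GL_b$, and let $\fu$ be the Lie algebra of its unipotent radical. For $b=10$ put
\[
H(\lambda,\mu)=\{v\in\Delta(\mu)_\lambda\mid v\text{ is fixed by }U\cap K\text{ and }\fu v=0\},
\]
and for $b=2$ define $H(\tilde\lambda,\tilde\mu)$ in the same way. The higher divided powers of $\fu$ are not required to kill $v$.

\begin{prop}\label{P:Tail}
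$\Hom(S^\lambda,S^\mu)\cong H(\tilde\lambda,\tilde\mu)$.
\end{prop}

We prove this after three lemmas. Let $V'$ and $V''$ be the natural modules of $\GL_6$ and $\GL_b$.

\begin{lem}\label{L:Divided}
$H(\lambda,\mu)=\Delta(\mu)^U_\lambda$.
\end{lem}

\begin{proof}
An element of $H(\lambda,\mu)$ gives a $K$-map $\Delta(\lambda')\boxtimes\Delta(\tau)\to\Delta(\mu)$ whose image is killed by $\fu$. The distribution algebra of the unipotent radical is the divided power algebra $\Gamma(\fu)$, and it acts on this image through $\Gamma(\fu)/\fu\Gamma(\fu)\cong\Gamma(\fu)^{(1)}$. The action in degree $i>0$ is a $K$-map
\[
\Delta(\lambda')\boxtimes\Delta(\tau)\to S^i(V'^*\otimes V'')^{(1)}\otimes\Delta(\mu).
\]
By Steinberg's tensor product theorem, the $\GL_{10}$-composition factors of the target are labelled by non-restricted partitions. Since $\tau$ is restricted, the map is zero.
\end{proof}

Let $y_i$ act on $(V'^*)^{\otimes d}\otimes\Delta(\mu')$ as $-\Omega$, taken between the $i$-th factor and all the factors to its right. Together with the place permutations, the $y_i$ satisfy the relations of $H_d$. Let
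\[
Y=\Hom_{\GL_6}(\Delta(\lambda'),(V'^*)^{\otimes d}\otimes\Delta(\mu'))^*,
\]
an $H_d$-module via the anti-automorphism which fixes the generators.

\begin{lem}\label{L:Cut}
$H(\lambda,\mu)\cong\Hom_{H_d}(Y,X(\tau/\gamma))$ and $H(\tilde\lambda,\tilde\mu)\cong\Hom_{H_d}(Y,X(\sigma/\gamma))$.
\end{lem}

\begin{proof}
Let $X$ be the relevant module $X(\tau/\gamma)$ or $X(\sigma/\gamma)$. In the second case we may delete the last eight rows of $\sigma$ and $\gamma$. By (V), the weight space in question lies in
\[
\Gamma^d(V'^*\otimes V'')\otimes\Delta(\mu')\otimes\Delta(\gamma)
=\big((V'^*)^{\otimes d}\otimes\Delta(\mu')\otimes V''^{\otimes d}\otimes\Delta(\gamma)\big)^{\mathfrak S_d}.
\]
Its $(U\cap K)$-fixed vectors therefore form $(Y^*\otimes X)^{\mathfrak S_d}$.

To compute the action of $\fu$, work first in characteristic zero. Regard the $E_{ca}$, for $a\le6<c$, as commuting variables $q_{ca}$ with derivatives $\partial_{ca}$. Then $E_{ac}$ acts as
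\[
\sum_{a'}\partial_{ca'}\otimes E_{aa'}-\sum_{c'}\partial_{c'a}\otimes E_{c'c}-\sum_{a',c'}q_{c'a'}\partial_{c'a}\partial_{ca'}\otimes1 .
\]
Identify a form of degree $d$ with the symmetric tensor of its $d$-th derivatives. The formula then says that $v\mapsto\sum E_{ca}\otimes E_{ac}v$ is the restriction of $y_1-x_1$; the last sum supplies the transpositions $(1\,i)$ which occur in $y_1$. This identity holds over $\Z$, and hence over $k$. Since $\mathfrak S_d$ and $x_1$ generate $H_d$, the lemma follows.
\end{proof}

Add $9$ to all the operators $x_i$ and $y_i$. The letter $s$ in a word then records a move of a bead from runner $s$ to runner $s+1$ on the sixteen-bead abacus. A word of $X(\kappa/\gamma)$ records moves leading from $\gamma$ to $\kappa$. A word of $Y$ records moves leading to $\mu'$ from a weight linked to $\lambda'$.

\begin{lem}\label{L:Embed}
There is an embedding $X(\sigma/\gamma)\to X(\tau/\gamma)$ whose cokernel does not have the word $(0,1,\dots,p-1)^7$.
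\end{lem}

\begin{proof}
We first compare ramps. Up to a constant, a node in row $i$ which is added by moving a bead to position $x$ lies on ramp $x+pi$. Let $\mathcal R_c=\{p(5+c)+1,\dots,p(6+c)\}$. The first row of $\sigma/\gamma$ covers $\mathcal R_1,\dots,\mathcal R_4$ and the second covers $\mathcal R_1,\mathcal R_2,\mathcal R_3$.

To obtain $\tau$ from $\gamma$, we advance the four beads on runner $2$, highest first, by $2,2,2,1$ levels. Suppose that the $c$-th of them goes from level $l$ to level $l+1$. This adds nodes at positions $pl+3,\dots,pl+p$ in row $5-l+c$, and at positions $pl+p+1$ and $pl+p+2$ in the row above. These nodes cover $\mathcal R_c$. So $\sigma$ and $\tau$ have the same ramp numbers, and (R) shows that $L(\tau)$ is a composition factor of $\Delta(\sigma)$.

The beta-numbers of $\sigma$ are $9p,7p,3p,2p,p,0$ and $2,p+2,2p+2,3p+2$. The hook lengths in the columns given by gaps on runner $0$ all have valuation $1$, and the other hook lengths are prime to $p$. By (I), $L(\tau)$ is the only restricted composition factor of $\Delta(\sigma)$, and it occurs once.

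Now append zero rows, so that the rank is at least $|\tau|$. Since $\gamma$ is a core, $\mathcal T=V^{\otimes d}\otimes\Delta(\gamma)$ is a summand of $V^{\otimes|\tau|}$. So it is an injective polynomial module with restricted socle. Hence
\[
X(\sigma/\gamma)\cong\Hom(L(\tau),\mathcal T)\subseteq X(\tau/\gamma)
\]
as $H_d$-modules.

It remains to count tableaux with residue sequence $(0,\dots,p-1)^7$. In $\sigma/\gamma$, each block of $p$ letters advances one of the top two beads by one level. The count is thus the number of standard tableaux of shape $(4,3)$.

In $\tau/\gamma$, a block first moves a bead from runner $0$ to a vacant place on runner $2$, at some level $l\leq5$. It then moves a bead from runner $2$ to a vacant place on runner $0$. That place must be at level $l$, because $\tau$ has no bead beyond $5p+2$. The net effect is to advance a bead on runner $2$ by one level, and each such step arises once. The count is the number of standard tableaux of shape $(2,2,2,1)$. The two shapes are conjugate, so the counts agree.
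\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Tail}]
The beads of $\gamma$ lie on runners $0$ and $2$, and those of $\lambda'$ lie on runners $0$ and $1$. A bead can leave an initially empty runner only after arriving there. So the ballot inequality holds in $X(\tau/\gamma)$ for $s\neq2$, and it holds in $Y$ for $s\ne1$.

The image of any homomorphism $Y\to X(\tau/\gamma)$ is therefore ballot. By Lemmas~\ref{L:Ballot} and \ref{L:Embed} it lies in $X(\sigma/\gamma)$. Now combine \eqref{E:CL} with Lemmas~\ref{L:Divided} and \ref{L:Cut}.
\end{proof}

\section{A singular block of the Frobenius kernel}\label{S:Block}

Let $G=\GL_m$ with $m\leq8$, and let $\rho=(15,14,\dots,16-m)$. For a set $I$ of indices put $\eps_I=\sum_{i\in I}\eps_i$. For $1\le j\le m$ and $\nu\in\Z^m$ define
\[
[j,\nu]=(p-1)\rho+\eps_j-p(\eps_1+\dots+\eps_j)+p\nu .
\]
Thus $[j,\nu]+\rho$ has its $j$-th bead on runner $1$ and all its other beads on runner $0$.

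The modules $L_j=L([j,0])$ are the simple modules in a block of $G_1$. As $p$ is large, the projective cover $P_j$ of $L_j$ over $G_1$ extends to a $G$-module with head $L_j$ \cite[II.11.11]{Jan}. Let $\widehat Z(\kappa)$ be the baby Verma module of highest weight $\kappa$. It is a $G_1B$-module, with simple head $\widehat L(\kappa)$.

\begin{thm}[{\cite[Theorems 5.1 and 6.3, Remark 2.3]{Ha}}]\label{T:Hardesty}\
\begin{enumerate}
\item[(a)] The $i$-th radical layer of $\widehat Z([j,\nu])$ over $G_1T$ is the direct sum of the modules $\widehat L([j+|J|-|I|,\nu+\eps_J-\eps_I])$, for $I\subseteq\{1,\dots,j-1\}$ and $J\subseteq\{j+1,\dots,m\}$ with $|I|+|J|=i$.
\item[(b)] Over $G_1$ we have $\rad P_j/\rad^2P_j\cong L_{j+1}\otimes V^{(1)}\oplus L_{j-1}\otimes V^{*(1)}$, compatibly with the action of $G$. Here $L_0=L_{m+1}=0$.
\end{enumerate}
\end{thm}

Put $\Phi_j(M)=\Hom_{G_1}(P_j,M)$ and $\Phi=\bigoplus_j\Phi_j$. If a subgroup containing $G_1$ acts on $M$, then it acts on $\Phi(M)$ through the Frobenius map, and we always untwist this action.

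The exact functor $\Phi$ takes values in modules for $\mathcal A=\End_{G_1}(\bigoplus P_j)^{\mathrm{op}}$. By (a) and reciprocity the weights of $\mathcal A$ are bounded, so $\mathcal A$ is a semisimple $G$-module. By (b) we can therefore lift its arrows equivariantly. We obtain operators
\[
\xi_a\colon\Phi_j\to\Phi_{j+1},\qquad\eta^a\colon\Phi_j\to\Phi_{j-1}\qquad(1\le a\le m),
\]
which transform like $e_a$ and $e^a$, and which generate $\mathcal A$ together with the idempotents.

\begin{lem}\label{L:Exterior}
Let $Z=\widehat Z([j,\nu])$. As a $B$-module,
\[
\Phi(Z)\cong\Lambda\big(V^*/\langle e^a\mid a\geq j\rangle\big)\otimes\Lambda\big(V/\langle e_a\mid a\leq j\rangle\big)\otimes\nu .
\]
On each piece $\Lambda^r\otimes\Lambda^s$, the maps $\xi$ and $\eta$ are non-zero multiples of exterior multiplication.
\end{lem}

\begin{proof}
The weight spaces of $\Phi(Z)$ are lines, indexed by the pairs $(I,J)$. Let $Z_{r,s}$ be the sum of those with $|I|=r$ and $|J|=s$. The group $B$ preserves $s-r$ and the radical series. It cannot increase $r$, since it cannot lower the sum of the first $j-1$ coordinates of a weight. So $B$ preserves $Z_{r,s}$.

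The operator $\xi_a$ adds $\eps_a$ to the weight and maps each power of the radical into the next. It therefore takes $(I,J)$ to $(I,J\cup\{a\})$, and is zero on $(I,J)$ unless $a>j$ and $a\notin J$. In particular $\xi_b^2=0$ on $\Phi(Z)$. Applying $E_{ab}$ for $a<b$ shows that the $\xi$'s anticommute there. The same holds for the $\eta$'s.

We claim that $\xi_a$ is non-zero on $(I,J)$ whenever $a>j$ and $a\notin J$. Let $R'$ be the parabolic subgroup with Levi subgroup $\GL_j\times\GL_1^{m-j}$. Apply Theorem~\ref{T:Hardesty}(a) to $\GL_j$ and induce. This filters $Z$ by parabolic baby Verma modules $Z_I$, with simple heads $(I,\varnothing)$.

After a twist by $p(\eps_I-\nu)$, the module $Z_I$ extends to $G_1R'$. So the set of vectors $\eps_J-\eps_{I'}+\eps_I$, where $(I',J)$ runs over the factors of $Z_I$, is stable under $\mathfrak S_j$. All these vectors have $j$-th coordinate zero, which forces $I'=I$. Thus $Z_I$ has exactly the factors $(I,J)$, for all $J$. It is generated by its head and the $\eta$'s kill $\Phi(Z_I)$, so the claim follows from anticommutativity. The Levi subgroup $\GL_1^{j-1}\times\GL_{m-j+1}$ gives the same conclusion for the $\eta$'s.

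Let $v$ be the generator of $\Phi(Z)$. Both $\xi_J\eta^Iv$ and $\eta^I\xi_Jv$ now define $B$-isomorphisms $\Lambda^r\otimes\Lambda^s\otimes\nu\to Z_{r,s}$. Under the first, $\xi$ is exterior multiplication, and under the second, $\eta$ is. The two differ by a scalar, because their source is generated by its lowest weight line.
\end{proof}

Take $m=8$. We have $\tilde\mu=[4,\nu]$ and $\tilde\lambda=[4,\nu']$ for suitable $\nu$ and $\nu'$. From now on we \emph{number the eight coordinates $-1,0,1,\dots,6$}, so that the bead on runner $1$ is in row $2$. For some constant $c$,
\begin{equation}\label{E:nu}
\begin{gathered}
(\nu_a-a-c)_{-1\le a\le6}=(t_0+2,\ t_0+1,\ t_1+2,\ t_2+1,\ t_3,\ t_4,\ 5,\ 4),\\
\nu'=\nu+(-2,-2,-2,-1,0,0,4,3).
\end{gathered}
\end{equation}
In particular $\nu_{-1}=\nu_0$ and $\nu_5=\nu_6$. So $\nu$ is a character of the parabolic subgroup $R_0$ with Levi subgroup $\GL_2\times\GL_1^4\times\GL_2$.

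Consider the Lie superalgebra $\gl_8\ltimes(V\oplus V^*)$, whose odd part is abelian with basis $\xi_a,\eta^a$. Thus $[E_{ab},\xi_c]=\delta_{bc}\xi_a$ and $[E_{ab},\eta^c]=-\delta_{ac}\eta^b$. Let $\cM$ be the module induced from the character $\nu$ of
\[
\operatorname{Lie}(R_0)\oplus\langle\xi_a\mid a\leq2\rangle\oplus\langle\eta^a\mid a\geq2\rangle .
\]
It is bigraded as $\bigoplus\cM_{r,s}$ by the number $r$ of $\eta$'s and the number $s$ of $\xi$'s, and $r\le3$. Let $\mathfrak n_K$ be the span of the positive root vectors of $\gl_6\oplus\gl_2$, and put
\[
\cH_r=\{v\in(\cM_{r,r})_{\nu'}\mid\mathfrak n_Kv=0,\ \ \xi_av=0\ (a\leq2),\ \ \eta^av=0\ (a\geq2)\}.
\]

\begin{prop}\label{P:Super}
$H(\tilde\lambda,\tilde\mu)\cong\bigoplus_r\cH_r$.
\end{prop}

\begin{proof}
By (V), $H(\tilde\lambda,\tilde\mu)$ is the space of vectors of weight $\tilde\lambda$ in $M=M_{R_0}(\tilde\mu)$ which are fixed by $U_1$ and by $U\cap K$. The Weyl module of highest weight $\tilde\mu$ for the Levi subgroup of $R_0$ is a Steinberg module, up to a character. So $Z=\widehat Z(\tilde\mu)$ is a $G_1R_0$-module, and $M=\Dist(G)\otimes_{\Dist(G_1R_0)}Z$.

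The natural map $\Dist(G)\otimes_{\Dist(R_0)}\Phi(Z)\to\Phi(M)$ is bijective. Indeed, both sides are exact in $Z$, and for a module $L_i\otimes E^{(1)}$ in place of $Z$ this is the tensor identity. At bounded distance from $\nu$, the distribution algebra may be replaced by the enveloping algebra. Lemma~\ref{L:Exterior} then identifies $\Phi(M)$ with $\cM$ in this range. The operators $\xi$ and $\eta$ agree up to a non-zero scalar on each bihomogeneous piece, which does not affect their kernels.

The projection $P_4\to\widehat Z([4,0])$ is $G_1B$-equivariant, by Lemma~\ref{L:Exterior}. Composing with it embeds $\Hom_{G_1}(\widehat Z([4,0]),M)$ in $\Phi_4(M)$, which corresponds to $\bigoplus\cM_{r,r}$. This embedding is $B$-equivariant, and the $\nu'$-weight space of its source is $M^{U_1}_{\tilde\lambda}$. Its image is killed by $\xi_a$ for $a\le2$ and by $\eta^a$ for $a\ge2$.

Conversely, let $v$ be a bihomogeneous vector of weight $\nu'$ killed by these operators. Then $\mathcal Av$ is spanned by the vectors $\xi_J\eta^Iv$ with $I\subseteq\{-1,0,1\}$ and $J\subseteq\{3,\dots,6\}$. So the image of $v\colon P_4\otimes p\nu'\to M$ has only composition factors of $\widehat Z(\tilde\lambda)$, and all its weights are at most $\tilde\lambda$. Hence $v$ factors through $\widehat Z(\tilde\lambda)$.

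Finally, in this range a vector is fixed by $U\cap K$ if and only if it is killed by $\mathfrak n_K$.
\end{proof}

\section{Solving the equations}\label{S:Quartic}

In this section $\alpha\in\{-1,0\}$, $a,b\in\{1,2,3,4\}$ and $\beta\in\{5,6\}$. We write
\[
x_{\beta a}=E_{\beta a},\qquad y_{a\alpha}=E_{a\alpha},\qquad z_{\beta\alpha}=E_{\beta\alpha},
\]
and $\partial_{\beta a}$, $\partial_{\beta\alpha}$ for the derivatives with respect to $x$ and $z$. Now $V$ denotes the natural module of $\gl_4$, and $\fu$ the span of the $E_{\alpha a}$. All modules are graded by weights. We only use weights at bounded distance from $\nu$, and all assertions refer to this range. For an odd element $\theta$ we abbreviate $\theta^{\phantom{1}}\!v=0$ by saying that $\theta$ kills $v$.

\subsection{Leading terms}
Let $\mathfrak l\oplus\mathfrak v$ be either the parabolic subalgebra $(\gl_2\oplus\gl_4)\oplus\fu$ of $\gl_6$, or the Borel subalgebra of $\gl_4$. Let $N$ be an $\mathfrak l$-module filtered by highest weight modules, with highest weights near $\nu$. Put $\Ind N=U(\mathfrak v^-)\otimes N$.

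\begin{lem}\label{L:Leading}\
\begin{enumerate}
\item[(a)] There is no non-zero $\mathfrak v$-invariant in $\mathfrak v^-\Ind N$.
\item[(b)] For any $(\mathfrak l\oplus\mathfrak v)$-module $E$ whose weights are bounded above, the projection $(E\otimes\Ind N)^{\mathfrak v}\to E\otimes N$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) we may assume that $N$ has highest weight $\kappa$. An invariant would give a highest weight vector in $\mathfrak v^-\Ind N$, of weight $\kappa'$ say. Comparing central characters, $\kappa'+\rho$ is a permutation of $\kappa+\rho$ modulo $p$. By \eqref{E:nu} and genericity, the permutation fixes the coordinates $1,\dots,4$. So $\kappa'-\kappa$, which is bounded, is a sum of roots of $\mathfrak l$. This is a contradiction.

By (a), the natural $\mathfrak v$-map from $\Ind N$ to the graded coinduced module $\Hom(U(\mathfrak v),N)$ is injective. The two modules have the same character, so the map is bijective. Part (b) follows from the tensor identity.
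\end{proof}

We call the image of an invariant under the projection in (b) its \emph{leading term}.

\subsection{Reduction to four rows}
By the Poincar\'e--Birkhoff--Witt theorem, $\cM=k[y,z]\otimes\Lambda(\eta^{-1},\eta^0)\otimes\cM'$, where $\cM'$ is the analogous module for the coordinates $1,\dots,6$. Let $\cM^{\leq i}$ be the part of degree at most $i$ in the $\eta^\alpha$. It is stable under $\gl_8$ and the $\xi$'s. Put $\cM^i=\cM^{\le i}/\cM^{\le i-1}$.

\begin{lem}\label{L:Top}
The projection $\cH_r\to\cM^2$ is injective.
\end{lem}

\begin{proof}
Let $0\neq v\in\cH_r$, and let $i$ be minimal with $v\in\cM^{\leq i}$. Filtering by the degree in $z$ shows that $\cM^i$ has a $\gl_6$-filtration by modules $\Ind N$. By Lemma~\ref{L:Leading}(a), the image $\bar v$ of $v$ in
\[
\cM^i/\textstyle\sum y_{a\alpha}\cM^i=k[z]\otimes\Lambda^i(\eta^{-1},\eta^0)\otimes\cM'
\]
is non-zero.

The operator $\eta^\beta$ is $\sum_\alpha\eta^\alpha\partial_{\beta\alpha}$ plus a term which preserves the degree in the $\eta^\alpha$. So $\sum_\alpha\eta^\alpha\partial_{\beta\alpha}\bar v=0$ for both $\beta$. Multiplying by the adjugate matrix gives $\det(\partial_{\beta\alpha})\,\eta^\alpha\bar v=0$ for both $\alpha$.

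The vector $\bar v$ is invariant under the first copy of $\mathfrak{sl}_2$, and has degree $2$ in each index $\alpha$. Its coefficients in $k[z]$ therefore lie in the isotypic component of type $(2,2)$, $(2,1)$ or $(1,1)$. By Capelli's identity, $\det(z)\det(\partial)$ acts on the component of type $(m_1,m_2)$ as $(m_1+1)m_2$, which is non-zero. Hence $\eta^\alpha\bar v=0$ for both $\alpha$, and $i=2$.
\end{proof}

Now reorder the factors, and write
\[
\cM^2=E\otimes\Ind N,\qquad E=k[x,z]\otimes\Lambda(\xi_5,\xi_6),\qquad\Ind N=k[y]\otimes N .
\]
Here $N=\bigoplus N_{r,s}$, with $r\le1$ and $s\le2$, is generated by the image of $\eta^{-1}\eta^0\otimes1$ under $\gl_4$, $\eta^1$, $\xi_3$ and $\xi_4$. The first copy of $\gl_2$ acts on $N$ by $E_{\alpha\alpha'}=u\delta_{\alpha\alpha'}$, where $u=\nu_0-1$.

Write $\bar\xi_a$ for the action of $\xi_a$ on $N$, and $\bar\xi\colon V\otimes N\to N$ for the resulting $\gl_4$-map. The commutation relations give
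\begin{equation}\label{E:Operators}
\xi_a=\bar\xi_a-\sum_\beta\xi_\beta\partial_{\beta a},\qquad
\xi_\alpha=-\sum_a\bar\xi_a\frac{\partial}{\partial y_{a\alpha}}-\sum_\beta\xi_\beta\partial_{\beta\alpha}.
\end{equation}
The algebra $\gl_6$ acts diagonally on $E\otimes\Ind N$. On $E$ we have $E_{ab}=-\sum_\beta x_{\beta b}\partial_{\beta a}$ and $E_{\alpha a}=-\sum_\beta x_{\beta a}\partial_{\beta\alpha}$.

Let $\Omega$ be the Casimir operator of $\gl_4$ between $V$ and $N$, and let $\Omega'$ be the one between $V$ and $k[x]\otimes N$. By genericity $u-\Omega$ is invertible. Put $\psi=\bar\xi\circ(u-\Omega)^{-1}$.

Let $\cK\subseteq\cM^2$ consist of the vectors which are killed by $\fu$, $E_{-1,0}$, $\xi_{-1}$ and $\xi_0$, and which have weight $(u-1,u-1)$ in the first two coordinates. This space is stable under $\gl_4$, the last copy of $\gl_2$, and the $\xi_a$. The leading term of $v\in\cK$ has the form $\det(z)F$, with $F\in k[x]\otimes\Lambda(\xi_5,\xi_6)\otimes N$. Let $\phi(v)\in k[x]\otimes N$ be the coefficient of $\xi_5\xi_6$ in $F$.

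\begin{lem}\label{L:Reduce}
The map $\phi\colon\cK\to k[x]\otimes N$ is bijective. It commutes with $\gl_4$, and with the last copy of $\gl_2$ up to a character. Moreover
\[
\phi(\xi_av)=\psi\big((u+2-\Omega')(e_a\otimes\phi(v))\big).
\]
\end{lem}

\begin{proof}
Equivariance is clear. Write $v=v_0+\sum y_{a\alpha}v_{a\alpha}+\cdots$. The constant terms in $y$ of the equations $E_{\alpha a}v=0$ say that
\[
(u-\Omega)\sum_ae_a\otimes v_{a\alpha}=\sum_{a,\beta}e_a\otimes x_{\beta a}\partial_{\beta\alpha}v_0 .
\]
Put $D_\beta f=\psi(\sum_ae_a\otimes x_{\beta a}f)$. By \eqref{E:Operators}, the constant term of $\xi_\alpha v=0$ becomes $\sum_\beta(\xi_\beta+D_\beta)\partial_{\beta\alpha}v_0=0$. Since $v_0=\det(z)F$, this means that $(\xi_\beta+D_\beta)F=0$ for both $\beta$.

Split $F=F_0+F_1+F_2$ by degree in the $\xi_\beta$. Then $\xi_\beta F_i=-D_\beta F_{i+1}$, so $F_2=0$ implies $F=0$. Together with Lemma~\ref{L:Leading}(b), this shows that $\phi$ is injective.

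Given $f\in k[x]\otimes N$, let $v'\in k[x,z]\otimes\Ind N$ be the $\fu$-invariant with leading term $\det(z)^2f$. It is killed by $E_{-1,0}$, by uniqueness, so $\xi_{-1}\xi_0v'\in\cK$. Since $\det(\partial)\det(z)^2=6\det(z)$, we get $\phi(\xi_{-1}\xi_0v')=\pm6f$. So $\phi$ is surjective.

Finally, \eqref{E:Operators} and the relation $\xi_\beta F_1=-D_\beta F_2$ give
\[
\phi(\xi_av)=\bar\xi_a\phi(v)+\sum_\beta\partial_{\beta a}D_\beta\phi(v).
\]
The first term is $\psi((u-\Omega)(e_a\otimes\phi(v)))$. On $k[x]$ we have $\sum_\beta\partial_{\beta a}x_{\beta b}=2\delta_{ab}-E_{ab}$. So the second term is $\psi((2+\Omega-\Omega')(e_a\otimes\phi(v)))$.
\end{proof}

Let $S$ be the two-dimensional simple $k\mathfrak S_3$-module, and put $W=(V^*)^{\otimes3}\otimes_{k\mathfrak S_3}S$. By Howe duality, $W$ is the space of highest weight vectors of weight $(2,1)$ for $\gl_2$ in $k[x]$. From here on we restrict weights to the coordinates $1,\dots,4$. Let $\cH'_i$ be the space of $\gl_4$-highest weight vectors $f\in W\otimes N_{i,i}$ of weight $\nu-2\eps_1-\eps_2$ such that $\bar\xi_1f=\bar\xi_2f=0$.

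\begin{lem}\label{L:Four}
We have $\cH_0=\cH_1=0$, $\dim\cH_2\leq\dim\cH'_0$ and $\cH_3\cong\cH'_1$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{L:Top}. For $r\geq2$, that lemma embeds $\cH_r$ in the space of $v\in\cK$, of bidegree $(r,r)$ and weight $\nu'$, which are killed by $\mathfrak n_K$, $\xi_1$ and $\xi_2$. For $r=3$ the embedding is onto, because $\cM_{3,3}$ maps isomorphically to its image in $\cM^2$ and is killed by every $\eta$.

By Lemma~\ref{L:Reduce}, such vectors $v$ correspond to the highest weight vectors $f\in W\otimes N_{r-2,r-2}$ of weight $\omega=\nu-2\eps_1-\eps_2$ for which $\psi$ kills $(u+2-\Omega')(e_a\otimes f)$ for $a=1,2$. Now
\[
\Omega'(e_1\otimes f)=\omega_1\,e_1\otimes f,\qquad
\Omega'(e_2\otimes f)=(\omega_2-1)\,e_2\otimes f+E_{21}(e_1\otimes f).
\]
The scalars $u+2-\omega_1$ and $u+3-\omega_2$ are non-zero by genericity. So the conditions are equivalent to $\psi(e_1\otimes f)=\psi(e_2\otimes f)=0$.

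By central characters, $N_{r,s}$ is the direct sum of the Verma modules $M_J$ of highest weight $\nu-r\eps_1+\eps_J$, for $J\subseteq\{3,4\}$ with $|J|=s$. For the same reason, $\bar\xi$ maps $V\otimes M_J$ to the sum of the $M_{J\cup\{c\}}$. Its component in $M_{J\cup\{c\}}$ factors through the summand on which $\Omega$ acts as $\theta_c=\nu_c-c+1$.

Let $\Gamma$ act on $M_J$ as $\prod_{c\in J}(u-\theta_c)^{-1}$. Then $\psi=\Gamma\circ\bar\xi\circ(1\otimes\Gamma^{-1})$. Replacing $f$ by $\Gamma^{-1}f$ gives the lemma.
\end{proof}

\subsection{The determinant}

\begin{proof}[Proof of Theorem~\ref{T:Quartic}]
By Propositions~\ref{P:Tail} and \ref{P:Super} and Lemma~\ref{L:Four}, it suffices to show that $\cH_0'=0$ and to compute $\cH_1'$.

Let $f\in\cH'_0$, and let $n$ be the highest weight vector of the Verma module $N_{0,0}$. Write $f=w\otimes n+w'\otimes E_{32}n+\cdots$. The coefficient of $\bar\xi_3n$ in $\bar\xi_2f$ is $-w'$, so $w'=0$. Then $E_{23}f=0$ gives $E_{23}w=0$. But $E_{23}$ is injective on the weight space $W_{-2\eps_1-\eps_2}$. So $w=0$, and $f=0$ by Lemma~\ref{L:Leading}(b).

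For $\cH_1'$, note that $M=N_{1,2}$ is the Verma module of highest weight $\kappa=\nu-\eps_1+\eps_3+\eps_4$. By \eqref{E:nu}, $\kappa_a+4-a=t_a+c'$ for a constant $c'$. The operator $\Theta=-\Omega-c'$ on $V^*\otimes M$ acts as $t_a$ on the Verma summand of highest weight $\kappa-\eps_a$.

The map $n\mapsto\sum e^a\otimes\bar\xi_an$ identifies $N_{1,1}$ with the sum of the summands for $a=3,4$. So $\cH'_1$ is the space of highest weight vectors $g=\sum e^a\otimes g^a\in V^*\otimes W\otimes M$, of weight $\kappa-(1,1,1,1)$, such that
\begin{equation}\label{E:Subsets}
g^1=g^2=0,\qquad(\Theta-t_3)(\Theta-t_4)g=0 .
\end{equation}

We pass to the leading term $\sum e^a\otimes w^a\in V^*\otimes W$ of $g$, which is arbitrary by Lemma~\ref{L:Leading}(b). The vector $g^1$ is a highest weight vector of $W\otimes M$, and so is $g^2$ once $g^1=0$. So the first condition in \eqref{E:Subsets} says that $w^1=w^2=0$.

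Let $R_{ab}=-E_{ab}$ act on $W$; it replaces $e^a$ by $e^b$. We have $(-\Omega g)^a=\sum_bE^M_{ab}g^b$, where the superscript indicates the action on $M$ alone. For $a<b$, the equation $E_{ab}g=0$ gives $E^M_{ab}g^b=g^a+R_{ab}g^b$. Hence $\Theta$ acts on leading terms by
\[
(\Theta w)^a=t_aw^a+\sum_{b>a}R_{ab}w^b .
\]
When $w^1=w^2=0$, components $3$ and $4$ of $(\Theta-t_3)(\Theta-t_4)w$ vanish identically. Components $2$ and $1$ give the equations
\begin{align*}
t_{24}R_{23}w^3+(t_{23}R_{24}+R_{23}R_{34})w^4&=0,\\
(t_{14}R_{13}+R_{12}R_{23})w^3+(t_{13}R_{14}+R_{12}R_{24}+R_{13}R_{34})w^4&=0 .
\end{align*}

For $h\in S$ write $h[abc]=e^a\otimes e^b\otimes e^c\otimes h\in W$, so that $h[bac]=(s_1h)[abc]$ and $h[acb]=(s_2h)[abc]$. By weights, $w^3=h'[124]$ and $w^4=h[123]$ for unique $h,h'\in S$. The equations become
\[
t_{24}h'+(t_{23}s_2+1)h=0,\qquad(t_{14}s_1+1)h'+(t_{13}s_2s_1+s_1+s_2)h=0 .
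\]
Put $q=t_{14}t_{23}$ and $q'=t_{13}t_{24}$, so that $q'-q=t_{12}t_{34}$. Eliminating $h'$ identifies $\cH'_1$ with the kernel on $S$ of
\[
q's_2s_1-q\,s_1s_2-t_{12}s_1+t_{34}s_2-1 .
\]

Let $\zeta$ be a primitive cube root of unity, and take
$s_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$s_2=\left(\begin{smallmatrix}0&\zeta^2\\\zeta&0\end{smallmatrix}\right)$. The operator is
\[
\begin{pmatrix}q'\zeta^2-q\zeta-1&t_{34}\zeta^2-t_{12}\\t_{34}\zeta-t_{12}&q'\zeta-q\zeta^2-1\end{pmatrix}.
\]
It is non-zero because $t_{34}\neq0$ in $k$. Its determinant is
\[
(q^2+qq'+q'^2+q'-q+1)-(t_{12}^2+t_{12}t_{34}+t_{34}^2)=3qq'+(t_{12}^2-1)(t_{34}^2-1)=Q(t).\qedhere
\]
\end{proof}

\begin{rem}
The two conditions in \eqref{E:Subsets} ask that the extra factor $V^*$ involve only rows $3$ and $4$, whether it is placed on the far side of $W$ or next to $M$. So $Q$ can be regarded as the determinant of an off-diagonal block of an exchange matrix, in the sense of Etingof and Varchenko \cite{EV}. On the trivial and sign representations of $\mathfrak S_3$, the last operator in the proof is $(t_{12}+1)(t_{34}-1)$ and $(t_{12}-1)(t_{34}+1)$ respectively. It takes a non-commutative multiplicity space to produce a non-linear condition.
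\end{rem}

\section{Arbitrary polynomials}\label{S:Universal}

We restrict $Q$ to a plane. A direct expansion gives
\begin{equation}\label{E:Plane}
Q|_{(t_1,t_2,t_3,t_4)=(1+z,\,-2z,\,0,\,s)}=3z\big(zs^2+2(1-z^2)s+4z^3+8z^2+z-2\big).
\end{equation}
As a quadratic in $s$, the expression in brackets has discriminant $4D(z)$, where
\[
D(z)=1+2z-3z^2-8z^3-3z^4 .
\]
If $D$ were a square in $\overline{\mathbb Q}[z]$, its first three coefficients would force $D=(1+z-2z^2)^2$, which is false. So $D$ has a root of odd multiplicity, and the expression in brackets defines an absolutely irreducible cubic curve.

\begin{proof}[Proof of Corollary~\ref{C:NotLinear}]
By translation we may put $t_3=0$. Then $Q$ is quadratic in $t_4$, and its discriminant is not a square, by \eqref{E:Plane}. Its first two coefficients, $t_1^2+t_1t_2+t_2^2-1$ and $-3t_1t_2(t_1+t_2)$, are coprime. So $Q$ is absolutely irreducible in characteristic zero, and hence also for large $p$.

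By the Lang--Weil estimate \cite{LW}, $Q$ has $p^4+O(p^{7/2})$ zeros in $\F_p^5$, of which $O(p^3)$ lie on any given hyperplane. Thus there are both zeros and non-zeros of $Q$ off the given hyperplanes and those excluded by genericity. Lift them to generic integer vectors and apply Theorem~\ref{T:Quartic}.
\end{proof}

Consider a condition on $x\in\F_p^m$, given for all large $p$. Call it \emph{realizable} if, for some linear family and all large $p$, it is equivalent to condition (2) of Theorem~\ref{T:Universal}.

\begin{lem}\label{L:Closure}
Realizable conditions are closed under conjunction and existential quantification. The following are realizable, where $\ell$ is an integral affine-linear form.
\begin{enumerate}
\item[(a)] $\ell(x)\neq0$.
\item[(b)] $\ell(x)=0$.
\item[(c)] $Q(t)=0$, and $t_{ab}\neq c$ for all $0\le a<b\le4$ and $|c|\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
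Existential quantification and (a) are part of the definition. For a conjunction, take two families with disjoint auxiliary variables. Add a large constant multiple of $p^2$ to every part in the first family, and place the result above the second. By row and column removal \cite{FL}, the homomorphism space is the tensor product of the two original spaces.

For (b), take $\mu=(m,0)$ and $\lambda=(m-p,p)$, where $m=ap^2+\ell(x)p+p-1$ and $a$ is a large constant. The weight space $\Delta(\mu)_\lambda$ for $\GL_2$ is a line. It is fixed by $U$ if and only if $\binom{m-p+i}{i}\equiv0\pmod p$ for $1\le i\le p$. This holds exactly when $p^2$ divides $m-p+1$, that is, when $\ell(x)\equiv0\pmod p$.

For (c), apply Theorem~\ref{T:Quartic} with $t_a$ replaced by $t_a+2(5-a)p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Universal}]
By Lemma~\ref{L:Closure} it is enough to realize the graph of multiplication. We do so in three steps.

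First we realize inversion on a subset of $\F_p$. Consider the following condition on $(z,w)$: there are $s\neq s'$ with $s+s'=2z-2w$, such that both $(1+z,-2z,0,s)$ and $(1+z,-2z,0,s')$ satisfy (c) for some $t_0$. It is realizable. It implies that $z\ne0$, and by \eqref{E:Plane} that $s+s'=2z-2/z$, so that $w=1/z$. Conversely, it holds for $(z,1/z)$ whenever $D(z)$ is a non-zero square, with boundedly many exceptions. This is because each inequation in (c) not involving $t_0$ removes boundedly many points of the cubic curve, and $t_0$ is free.

Next we realize a quadratic function on a subset. Let $c,c'$ be non-zero integers, and put
\[
q(z)=z(z+c),\qquad g(z)=c'\Big(\frac1z-\frac1{z+c}\Big)=\frac{cc'}{q(z)} .
\]
Three inversions compute $q(z)$ from $z$. So the graph of $q$ over some subset $\mathcal G\subseteq\F_p$ is realizable. With boundedly many exceptions, $\mathcal G$ contains every $z$ at which the three polynomials
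\[
D_1=D(z),\qquad D_2=D(z+c),\qquad D_3=q(z)^4D(g(z))
\]
are non-zero squares.

Choose $c$ so that $D_1$ and $D_2$ have no common root. Then choose $c'$ so that $D_3$ vanishes neither at their roots nor at the critical point $-c/2$ of $g$. The $D_i$ are now pairwise coprime and each has a root of odd multiplicity. This remains true modulo large primes.

Finally we extend to all of $\F_p$. For $J\subseteq\{1,2,3\}$ write $u_J=\sum_{j\in J}u_j$. Third differences of $q$ vanish, so
\[
q(x)=\sum_{J\neq\varnothing}(-1)^{|J|+1}q(x+u_J).
\]
It therefore suffices to find, for each $x\in\F_p$, a point $u\in\F_p^3$ such that all seven values $x+u_J$ lie in $\mathcal G$.

The seven linear forms $u_J$ are pairwise non-proportional. So the $21$ polynomials $D_i(x+u_J)$ in $u$ are pairwise coprime, and each has a factor of odd multiplicity over $\overline\F_p$. Adjoining their square roots gives a geometrically irreducible cover of $\mathbb A^3$, of bounded degree. By the Lang--Weil estimate it has $p^3+O(p^{5/2})$ rational points, uniformly in $x$. Only $O(p^2)$ of these lie over the boundedly many planes that must be avoided. So a suitable $u$ exists for large $p$.

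The whole graph of $q$ is thus realizable. Since $2xx'=q(x+x')-q(x)-q(x')$, so is the graph of multiplication.
\end{proof}

\begin{eg}
Take $f_1=x_1^2+x_1+1$ and $f_2=x_2^3-2$. By a theorem of Gauss, these equations are soluble modulo a prime $p>3$ if and only if $p=a^2+27b^2$ for some integers $a$ and $b$. So there is a linear family which, for large $p$, has an admissible member with a non-zero homomorphism exactly when $p$ has this form. No congruence condition on $p$ describes this set of primes.
\end{eg}

Our proofs apply only to symmetric groups and general linear groups, and we have not tried to compute $C$ or to minimize the number of rows. We expect the construction to work for Hecke algebras as well.

\begin{conj}
Let $e\geq3$, and define $\lambda(t)$ and $\mu(t)$ using $e$ in place of $p$ in their beta-numbers. Then Theorem~\ref{T:Quartic} holds for the Iwahori--Hecke algebra of $\mathfrak S_n$ of quantum characteristic $e$ over a field of characteristic $p$.
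\end{conj}

\begin{rem}
The integer $Q(t)$ is positive for every generic $t$. So this family gives no evidence of non-linear conditions for Hecke algebras in characteristic zero, and we do not know whether they occur there.
\end{rem}

\end{document}
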